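\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\cl}{\mathrm c}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\dist}{dist}

\title{Inozemtsev spin chains of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every spin $s$ we construct an integrable long-range spin chain whose short-range limit is the Takhtajan--Babujian chain. For $s=1/2$ it is the elliptic Inozemtsev chain. It arises as the lowest band of an explicit two-body Hamiltonian on a cylinder with $2s$ legs, obtained by freezing elliptic Dunkl operators at a finite subgroup of the elliptic curve. The chain is self-adjoint, translation invariant and exactly integrable at finite length. Its Hamiltonian and higher charges have exponentially decaying interactions, in a range of the coupling that does not depend on the length. The main tool is a quasi-local conserved charge with almost integer spectrum. We also deform the Takhtajan--Babujian transfer matrix, show that its spectrum on highest weight vectors is generically simple, and construct exact Bethe vectors. The construction applies to all symmetric and exterior powers of $\CC^d$, and in particular to the $SO(6)$ vector chain.
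\end{abstract}

\maketitle

\section{Introduction}

In this paper we construct a higher-spin version of the Inozemtsev spin chain. The spin-$1/2$ Heisenberg chain has two classical integrable generalisations. One can raise the spin by fusing $R$-matrices \cite{KRS}, which gives the nearest-neighbour chains of Takhtajan and Babujian \cite{Tak,Bab}. One can also extend the range of the interaction, which gives the Haldane--Shastry chain \cite{Ha,Sh} and Inozemtsev's elliptic chain \cite{I1}. The difficulty in doing both at once is that long-range integrability has a different source. It comes from freezing a spin Calogero--Moser system \cite{P,BGHP}. This is how Chalykh \cite{C24} proved that the Inozemtsev chain is integrable, and how Chalykh and Matushko \cite{CM} treated its anisotropic relative. The Dunkl operators behind these systems attach one vector representation to each particle.

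Two earlier approaches to higher spin should be mentioned. Greiter \cite{Gr} and Nielsen, Cirac and Sierra \cite{NCS} found spin-$s$ Hamiltonians of Haldane--Shastry type with exact ground states, but no hierarchy of commuting charges is known for them when $s>1/2$. Bargheer, Beisert and Loebbert \cite{BBL} showed how to deform any integrable chain to a long-range one; see \cite{SdL} for a recent algebraic treatment. Their deformations are formal power series, valid as long as the range of the interaction is less than the length of the chain. To our knowledge, no analogue of the finite Inozemtsev chain was known for $s>1/2$.

Our idea is to keep the Dunkl operators and to change the equilibrium. Let $k=2s$. On the elliptic curve with periods $n\kappa$ and $\pi\ii$, we place $nk$ spins at the points $j\kappa+\pi\ii\alpha/k$ and couple them by Inozemtsev's exchange. This is a cylinder with $n$ rungs of $k$ sites each. For large $\kappa$ each rung is a ferromagnetic Haldane--Shastry chain, so its ground states carry spin $s$. The resulting degeneracy is first lifted at order $e^{-2k\kappa}$, and the operator that lifts it turns out to be the Takhtajan--Babujian Hamiltonian.

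The main problem is then to turn the lowest band into a spin-$s$ chain. Its width grows with $n$, so for fixed $\kappa$ there is no gap separating it from the other bands, and Schrieffer--Wolff expansions are in general only asymptotic in large volume \cite{BDL,ADHH}. We overcome this by finding, among the conserved charges, a quasi-local deformation of the total rung energy whose eigenvalues are integers up to a shift and an error exponentially small in $n$. It separates the band exactly. As a result we obtain, for all $\kappa\ge\kappa_0(s)$ and all $n>2s$, a self-adjoint spin-$s$ Hamiltonian with exponentially decaying interactions, together with quasi-local commuting charges and a commuting transfer matrix. Its magnons have Inozemtsev's dispersion, and their rapidity is Inozemtsev's multiplied by $2s$.

Several ingredients come from earlier work. That finite subgroups give equilibria of the elliptic Calogero--Moser system is familiar in gauge theory \cite{Do}, and freezing at a modular family of equilibria was studied in \cite{KL}. The ladder, $k=2$, was proposed by Berntson, Klabbers and Langmann \cite{BKL} in connection with a continuum limit. Our commuting family is built by the method of \cite{EFMV,C24,CM}. To estimate it we need a closed formula, which we derive from a version of the Pieri rule of Postnikov \cite{Po} and Kirillov--Maeno \cite{KM}. The passage to a band resembles the derivation of a long-range spin-$1/2$ chain from the Hubbard model in \cite{RSS}.

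For $s>1/2$ the spin-$s$ Hamiltonian is given by a convergent series, and only the Hamiltonian of the cylinder has a closed form. Our estimates do not reach the Haldane--Shastry limit $\kappa\to0$, which remains an interesting problem.

\medskip

The paper is organised as follows. Section 2 introduces the cylinder and the norms that measure locality. In Section 3 we obtain explicit commuting charges from Dunkl operators. The main result, Theorem \ref{main}, is stated in Section 4. The charge with integer spectrum is constructed in Section 5, and the theorem is proved in Section 6. Section 7 describes Bethe vectors.

\section{Preliminaries}

\subsection{}
Let $\operatorname{Re}\ell>0$ and $\Lambda=\Z\ell+\Z\pi\ii$. We use the functions
\begin{gather*}
\theta(x)=\sinh x\prod_{m\ge1}\frac{(1-e^{2x-2m\ell})(1-e^{-2x-2m\ell})}{(1-e^{-2m\ell})^2},\qquad
\zeta=\frac{\theta'}{\theta},\qquad \phi(x,\mu)=\frac{\theta(x+\mu)}{\theta(x)\theta(\mu)},\\
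V(x)=-\zeta'(x)=\sum_{m\in\Z}\frac1{\sinh^2(x+m\ell)},\qquad
f(x)=e^{-x}\phi(x,\ell/2)=\sum_{m\in\Z}\frac1{\sinh(x+m\ell)},
\end{gather*}
and add a subscript $\ell$ when needed. Thus $V=\wp+v_0$ for a constant $v_0$. The functions $\zeta$ and $\phi$ have period $\pi\ii$, and
\[
\zeta(x+\ell)=\zeta(x)+2,\qquad \phi(x,\mu+\ell)=e^{2x}\phi(x,\mu),\qquad \phi(x,\mu)\phi(-x,\mu)=V(\mu)-V(x).
\]
We allow the limit $\ell=\infty$, in which $\zeta=\coth$ and $\phi(x,\mu)=\coth x+\coth\mu$.

\subsection{}
Let $x,p\in\CC^N$ and $x_{ab}=x_a-x_b$. For $I\subseteq\{1,\dots,N\}$ put
\begin{equation}\label{chi}
\chi_I(u;x,p)=\sum_{\mathfrak m}\ \prod_{\{a,b\}\in\mathfrak m}V(x_{ab})\prod_{a\in I\text{ unmatched}}(u-p_a),
\end{equation}
where $\mathfrak m$ runs over all sets of disjoint pairs in $I$. We omit $I$ when it is the whole set, and write $\chi_{\setminus J}$ when it is the complement of $J$. The coefficients of $\chi(u)$ are the classical elliptic Calogero--Moser Hamiltonians.

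Let $L$ be the skew-symmetric matrix with entries $L_{ab}=f(x_{ab})$, $a\ne b$. A subscript $I$ on a matrix denotes a principal submatrix. The next lemma is essentially in \cite{DP}.

\begin{lemma}\label{frob}
We have $\det(u-\operatorname{diag}p-L)_I=\Theta(\partial_u)\chi_I$, where $\Theta(v)=e^{-v}\theta(\ell/2+v)/\theta(\ell/2)$. For $\ell=\infty$ this holds with $\Theta=1$.
\end{lemma}

\begin{proof}
The Frobenius determinant formula reads
\[
\det\bigl(f(x_{ab}+v_a)\bigr)_{a,b\in I}=\frac{\Theta(\sum v_a)}{\prod\theta(v_a)}\prod_{a<b}\frac{\theta(x_{ab}+v_a-v_b)\,\theta(x_{ab})}{\theta(x_{ab}+v_a)\,\theta(x_{ab}-v_b)}.
\]
Modulo $v_a^2$ and $v_b^2$, the last fraction is $1+v_av_bV(x_{ab})$. Multiply by $\exp\sum(u-p_a)v_a$, take the constant term in every $v_a$, and transpose the matrix.
\end{proof}

For any matrix $L$ with zero diagonal and $G=(u-L)^{-1}$, Jacobi's identity and Cramer's rule give
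\begin{equation}\label{paths}
\det G_J=\frac{\det(u-L)_{\setminus J}}{\det(u-L)},\qquad
G_{ba}=\sum_{a=a_1,\dots,a_m=b}\det G_{\{a_1,\dots,a_m\}}\prod_{i=1}^{m-1}L_{a_{i+1}a_i}.
\end{equation}
The sum is over sequences of distinct indices.

\subsection{}\label{cyl}
Fix $k\ge1$ and $d\ge2$. Let $N=nk$, $\ell=n\kappa$ and $t=e^{-\kappa}$. The \emph{cylinder} consists of the sites $a=(j,\alpha)$ with positions
\[
x_{(j,\alpha)}=j\kappa+\pi\ii\alpha/k,\qquad 1\le j\le n,\quad 1\le\alpha\le k.
\]
They form a subgroup $\Gamma\cong\Z_n\times\Z_k$ of $\CC/\Lambda$. The sites with a given $j$ form a \emph{rung}. The same sites with $\ell=\infty$ form the \emph{open cylinder}.

The group $W=S_N$ permutes the sites and acts on $U=(\CC^d)^{\otimes N}$. Writing $s_{ab}$ for transpositions, we set
\begin{equation}\label{H}
H=\sum_{a<b}V(x_{ab})(s_{ab}-1)\in\CC W.
\end{equation}
For $k=1$ this is the Inozemtsev Hamiltonian. It is holomorphic in $|t|<1$, and at $t=0$ it equals
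\[
H_0=\sum_j\sum_{\alpha<\beta}\frac{1-s_{(j,\alpha),(j,\beta)}}{\sin^2(\pi(\alpha-\beta)/k)}\ \ge0.
\]
The projector onto the kernel of $H_0$ is the product $e$ of the symmetrisers of all rungs. Its image is
\[
U_k=eU=(S^k\CC^d)^{\otimes n}.
\]
For $d=2$ this is the state space of a chain of spin $s=k/2$.

Put $u_\nu=k+1-2\nu$ for $1\le\nu\le k$. Expanding in powers of $e^{-x}$, one finds
\begin{equation}\label{sums}
\sum_{\alpha=1}^k\frac{e^{(2\nu-1)\pi\ii\alpha/k}}{\sinh(x+\pi\ii\alpha/k)}=\frac{k\,e^{u_\nu x}}{\sinh kx},\qquad
\sum_{\alpha=1}^k\frac1{\sinh^2(x+\pi\ii\alpha/k)}=\frac{k^2}{\sinh^2kx}.
\end{equation}
Hence, on the open cylinder, the $k\times k$ blocks of $L$ have common eigenvectors $(e^{-(2\nu-1)\pi\ii\alpha/k})_\alpha$. The eigenvalues of the block $(j,j')$ are
\begin{equation}\label{blocks}
u_\nu\quad(j=j'),\qquad \frac{k\,e^{u_\nu\kappa(j-j')}}{\sinh k\kappa(j-j')}\quad(j\ne j').
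\end{equation}
On both cylinders $L_0=L|_{t=0}$ is block diagonal and Hermitian, with eigenvalues $u_\nu$.

\subsection{}
Let $\|\cdot\|$ be the operator norm on $\CC W$ in the regular representation. It dominates the norm in every unitary representation. For $\rho>0$ put
\[
\|b\|_\rho=\inf\ \max_j\sum_{X\ni j}e^{\rho|X|}\|b_X\|.
\]
The infimum is over decompositions $b=\sum b_X$, where $X$ runs over nonempty arcs of $\Z_n$, including $\Z_n$ itself, and $b_X$ involves only the rungs in $X$. We define $\|\cdot\|_\rho$ for operators on $U_k$ in the same way. A bound on $\|b\|_\rho$ that is uniform in $n$ says that $b$ is \emph{quasi-local}: its interactions decay exponentially with their range. Clearly,
\begin{equation}\label{norms}
\|b\|\le n\|b\|_\rho,\qquad \|b\|_\rho\le e^{\rho n}\|b\|.
\end{equation}
The following estimate is standard, cf.\ \cite{ADHH}.

\begin{lemma}\label{dyson}
Suppose that $\Omega'(v)=-K(v)\Omega(v)$ on $[0,1]$, that $\Omega(0)=1$, and that $\|K(v)\|_{\rho+1}\le1/12$. Then $\|\Omega^{\mp1}b\,\Omega^{\pm1}\|_\rho\le2\|b\|_{\rho+1}$ for all $b$.
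\end{lemma}

\begin{proof}
Only overlapping arcs contribute to a commutator, and their union is an arc. Since $|X|e^{-\delta|X|}\le1/(2\delta)$, we get $\|[b,b']\|_{\rho}\le2\delta^{-1}\|b\|_{\rho+\delta}\|b'\|_{\rho+\delta}$. Apply this $m$ times with $\delta=1/m$. The $m$th term of the Dyson series is then at most $(2m/12)^m\|b\|_{\rho+1}/m!\le2^{-m}\|b\|_{\rho+1}$.
\end{proof}

\section{Dunkl operators and commuting charges}

\subsection{}
For the moment the $x_a$ are variables. We work with differential operators crossed with $W$, so that $wx_aw^{-1}=x_{w(a)}$. The spectral variables $\lambda_1,\dots,\lambda_N$ are central. The elliptic Dunkl operators
\[
y_a=\hat p_a+\sum_{b\ne a}[ab],\qquad \hat p_a=\hbar\,\partial_a,\qquad [ab]=-[ba]=\phi(x_{ab},\lambda_{ab})\,s_{ab},
\]
commute with each other, see \cite{BFV} or \cite[Lemma 3.1]{CM}. A superscript $\cl$ denotes the classical limit $\hat p\mapsto p$, $\hbar\mapsto0$. Following \cite{EFMV,CM}, we substitute these operators into the classical Hamiltonians:
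\[
D_I(u)=\chi_I(u;\lambda,y).
\]

Put $z_a=e^{2x_a}$, and let $\epsilon_a$ be the standard basis of $\CC^N$. Call $B=\sum b_w(\lambda)\,w$ \emph{quasi-periodic} if it has period $\pi\ii$ in each $\lambda_a$ and $B(\lambda+\ell\epsilon_a)=z_aB(\lambda)z_a^{-1}$. If $B$ is classical, then $b_w$ has the multiplier $z_a/z_{w(a)}$, which is generic unless $w(a)=a$. Therefore, as in \cite[Sec.~5]{CM},
\begin{equation}\label{liou}
B\text{ classical, quasi-periodic and entire in }\lambda\quad\Longrightarrow\quad b_w=0\text{ for }w\ne\id.
\end{equation}
Each $[ab]$ is quasi-periodic, while $y_b(\lambda+\ell\epsilon_a)=z_a(y_b+2\hbar\delta_{ab})z_a^{-1}$. So every $D^\cl_I$ is quasi-periodic, and
\begin{equation}\label{shift}
D(\lambda+\ell\epsilon_a)=z_a\bigl(D-2\hbar D_{\setminus a}\bigr)z_a^{-1}.
\end{equation}

For a list $\mathbf a=(a_1,\dots,a_m)$ of distinct indices we write $[b|\mathbf a]=[ba_1]\cdots[ba_m]$. Part (3) below is a variant of the Pieri rule of \cite{Po,KM}.

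\begin{lemma}\label{pieri}
$(1)$ $D_I$ has no pole along $\lambda_a=\lambda_b$ if $a,b\in I$.

$(2)$ The coefficient of $\id$ in $D_I$ is $\chi_I(u;x,\hat p)$.

$(3)$ We have $D_I^\cl=\sum\chi_{I'}\prod_{b\notin I}[b|\mathbf a_b]$. The sum is over families of disjoint, possibly empty, lists $\mathbf a_b$ of elements of $I$, and $I'$ is the unused part of $I$. In particular, $D^\cl=\chi$.
\end{lemma}

\begin{proof}
(1) Write $y_a=y_a'+[ab]$ and $y_b=y_b'-[ab]$. On the hyperplane, $s_{ab}y_b'=y_a's_{ab}$. Since $[ab]^2=V(\lambda_{ab})-V(x_{ab})$, the elements $y_a+y_b$ and $y_ay_b+V(\lambda_{ab})$ are regular there. The remaining terms of $D_I$ that involve $y_a$ or $y_b$ are $(u-y_a)F_b+(u-y_b)F_a$, where $F_a=\sum_{c\in I\setminus\{a,b\}}V(\lambda_{ac})D_{I\setminus\{a,b,c\}}$. Their sum is regular because $F_a=F_b$ on the hyperplane.

(2) Expand a product of distinct factors $u-y_a$, and draw an edge $a\to b$ when the factor $a$ contributes $[ba]$. A connected component with $m$ vertices has $m-1$ or $m$ edges. The transpositions along a spanning tree multiply, in any order, to an $m$-cycle, and one more transposition can cancel this cycle only if $m=2$. So only isolated vertices and double edges contribute to the coefficient of $\id$. A double edge gives $[ba][ab]=V(x_{ab})-V(\lambda_{ab})$. Summing over $\mathfrak m$ in \eqref{chi} adds $V(\lambda_{ab})$ to this weight.

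(3) We use induction on $|I|$. Both sides are quasi-periodic and have the same coefficient of $\id$. Up to periods, their only poles are simple ones along $\lambda_{ba}=0$ with $a\in I$, $b\notin I$. On the left the residue is $s_{ab}D^\cl_{I\setminus a}$. On the right, a list $\mathbf a_b=(\mathbf a,a,\mathbf a')$ contributes
\[
[b|\mathbf a]\,s_{ab}\,[b|\mathbf a']=s_{ab}\,[a|\mathbf a]\,[b|\mathbf a'].
\]
By induction the residues agree, and \eqref{liou} completes the proof.
\end{proof}

\subsection{}
By the lemma, $D=\hat\chi+\hbar\hat A$, where $\hat\chi=\chi(u;x,\hat p)$ and $\hat A$ has no component along $\id$. Put $A=\hat A^\cl$ and $E_a=D^\cl_{\setminus a}-\chi_{\setminus a}$. From now on $\sigma$ runs over the cycles of length at least two in $W$, and we use the same letter for the support of $\sigma$. Moving the transpositions in $[a|\mathbf a]$ to the right gives
\begin{equation}\label{Ea}
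E_a=\sum_{\sigma\ni a}\chi_{\setminus\sigma}\prod_{b\in\sigma\setminus a}\phi(x_{\sigma(b)}-x_b,\lambda_{ab})\;\sigma,\qquad \sum_aE_a=\partial_u(D^\cl-\chi)=0.
\end{equation}

\begin{lemma}\label{cycle}
We have
\begin{equation}\label{cyc}
\sum_a\zeta(\mu-\lambda_a)E_a-A=\sum_\sigma\chi_{\setminus\sigma}\prod_{a\in\sigma}\phi(x_{\sigma(a)}-x_a,\mu-\lambda_a)\;\sigma.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{shift}, $A(\lambda+\ell\epsilon_a)=z_a(A-2E_a)z_a^{-1}$. So both sides are quasi-periodic. Along $\lambda_a=\lambda_b$ only $E_a$ and $E_b$ have poles. These are simple with opposite residues, so both sides are regular there. At $\mu=\lambda_a$ both sides have residue $E_a$. Neither side has a component along $\id$, so \eqref{liou} applies.
\end{proof}

\subsection{}\label{freeze}
Now place the $x_a$ at the sites of the cylinder and put $p=0$. Let $\cO$ be the $W$-orbit of this point in phase space. Classical elements that are regular on $\cO$ act on functions on $\cO$. The algebra of $W$-invariant operators on these functions is anti-isomorphic to $\CC W$, by evaluating the coefficients $b_w$ at our point. Define
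\begin{equation}\label{Z}
Z(u,\mu)=\sum_\sigma\chi_{\setminus\sigma}(u;x,0)\prod_{a\in\sigma}\phi(x_{\sigma(a)}-x_a,\mu)\;\sigma\ \in\CC W.
\end{equation}

\begin{prop}\label{comm}
The elements $Z(u,\mu)$ commute with each other.
\end{prop}

\begin{proof}
We adapt the freezing argument of \cite[Sec.~5]{C24}. The function $\chi$ is symmetric, elliptic and invariant under simultaneous translations of the $x_a$. Translations by $\Gamma$ permute the sites transitively. Hence on $\cO$ we have $\partial\chi/\partial x_a=0$, and $\partial\chi/\partial p_a=-\chi_{\setminus a}$ is a constant independent of $a$. So $\{\chi,b\}=0$ on $\cO$ for every translation invariant $b$.

The terms of order $\hbar$ in $[D,y_a]=0$ give
\begin{equation}\label{lax}
\{\chi,y_a^\cl\}+[A,y_a^\cl]=0,
\end{equation}
where the Poisson bracket acts on coefficients. Thus $[A,y_a^\cl]=0$ on $\cO$. The terms of order $\hbar^2$ in $[D(u),D(v)]=0$ show that
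\[
[A(u),A(v)]+\{\chi(u),A(v)\}-\{\chi(v),A(u)\}
\]
is a symmetric scalar function. So $[A(u),A(v)]$ acts on $\cO$ by a scalar, which vanishes because a commutator has zero trace. Therefore the left-hand side of \eqref{cyc} lies in a commutative algebra of operators. It remains to put $\lambda=0$ on the right-hand side.
\end{proof}

Let $\cC\subset\CC W$ be the commutative algebra generated by all $Z(u,\mu)$ and the centre of $\CC W$. It commutes with the translations $\Gamma\subset W$, since the coefficients in \eqref{Z} are elliptic in each $x_a$. The coefficient of $u^{N-2}$ in $Z$ is $\sum_{a<b}(V(\mu)-V(x_{ab}))s_{ab}$, so $H\in\cC$. We single out two more families in $\cC$:
\begin{align}
T(u)&=\res_{\mu=0}\,2e^{2\mu}Z(u,\mu),\label{T}\\
Q(u)&=\frac{\Theta(\partial_u)Z(u,\ell/2)}{\det(u-L)}=\sum_\sigma\det G_\sigma\prod_{a\in\sigma}L_{\sigma(a)a}\;\sigma=\sum_{r\ge2}Q_r\,u^{-r}.\label{Q}
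\end{align}
Here we used Lemma \ref{frob} and \eqref{paths}. On the open cylinder we define $Q(u)$ by the sum over $\sigma$ in \eqref{Q}.

\section{The higher-spin chain}

\subsection{}
Let $P^J$, $0\le J\le k$, be the projector onto the component of $S^k\CC^d\otimes S^k\CC^d$ with Young diagram $(k+J,k-J)$. For $d=2$ this component has spin $J$. The Takhtajan--Babujian Hamiltonian and its transfer matrix are
\begin{equation}\label{TB}
H_{\mathrm{TB}}=-\sum_{j\in\Z_n}\sum_{J=0}^{k-1}\Bigl(\frac1{J+1}+\dots+\frac1k\Bigr)P^J_{j,j+1},\qquad
T_{\mathrm{TB}}(u)=\tr_0\bigl(R_{0n}(u)\cdots R_{01}(u)\bigr).
\end{equation}
Here $0$ labels an auxiliary copy of $\CC^d$, and $R_{0j}(u)=1+\frac2{u-k+1}\sum_\alpha s_{0,(j,\alpha)}$. The following theorem is our main result. It is proved in Section \ref{proof}.

\begin{theorem}\label{main}
Let $k\ge1$ and $\rho>0$. There are $t_0,C>0$, depending only on $k$ and $\rho$, with the following property. For every $n>k$ there is an invertible $\Omega(t)\in\CC W$, holomorphic in $|t|\le t_0$ with $\Omega(0)=1$, such that $\Omega^{-1}\cC\,\Omega$ commutes with $e$, and the operators
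\[
\cH=\frac{\Omega^{-1}H\Omega}{8k^3t^{2k}},\qquad \cQ_r=\Omega^{-1}Q_r\Omega,\qquad \cT(u)=\Omega^{-1}T(u)\Omega,
\]
restricted to $U_k=(S^k\CC^d)^{\otimes n}$, satisfy the following.

$(1)$ They are holomorphic in $|t|\le t_0$. They commute with each other, with $GL_d$ and with the translation of the chain. For $0\le t\le t_0$ the Hamiltonian $\cH$ is self-adjoint. For $k=1$ we have $\Omega=1$, so $\cH$ is the Inozemtsev Hamiltonian.

$(2)$ We have $\|\cH\|_\rho\le C$ and $\|\cQ_r\|_\rho\le C^r$. For large $n$, each Taylor coefficient in $t$ of $\cH$ or $\cQ_r$ is the sum of the translates of a finite-range operator that does not depend on $n$.

$(3)$ At $t=0$ we have $\cH=H_{\mathrm{TB}}$, and $\cT(u)$ equals $\prod_\nu(u-u_\nu)^n\,T_{\mathrm{TB}}(u)$ up to an additive scalar.

$(4)$ For any $r$ and any $t\ne0$, the operators $1,\cQ_2,\dots,\cQ_r$ are linearly independent once $n$ is large. For $d=2$, any $n>k$ and all but finitely many $t$, the family $\cT(u)$ has simple joint spectrum on the space of highest weight vectors.
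\end{theorem}

\subsection{}
Let us look at the case of spin one, $k=d=2$. Then \eqref{H} is a Hermitian ladder with two-spin Heisenberg exchange only. The couplings at distance $r$ are the periodisations of $1/\sinh^2\kappa r$ along the legs and $-1/\cosh^2\kappa r$ between them. Let $\mathbf S_j$ be the sum and $\mathbf D_j$ the difference of the two spins on a rung. For $n>2$,
\[
H=H_0+8t^2\sum_j\mathbf D_j\cdot\mathbf D_{j+1}+t^4\sum_j\bigl(16(\mathbf S_j\cdot\mathbf S_{j+1}-1)+8\,\mathbf D_j\cdot\mathbf D_{j+2}\bigr)+O(t^6).
\]
The operator $\mathbf D_j$ exchanges the triplet with the singlet, which has energy $2$. So second-order perturbation theory adds $-16t^4\sum_j((\mathbf S_j\cdot\mathbf S_{j+1})^2-1)$. Dividing the total by $64t^4$, we get
\[
\cH|_{t=0}=\frac14\sum_j\bigl(\mathbf S_j\cdot\mathbf S_{j+1}-(\mathbf S_j\cdot\mathbf S_{j+1})^2\bigr),
\]
in agreement with part (3).

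\begin{remark}
The construction takes place in $\CC W$, so we may twist $U$ by the sign character. Parts (1) and (2) and the formula for $\cH|_{t=0}$ then hold on $(\bigwedge^k\CC^d)^{\otimes n}$, with transposed Young diagrams. For $k=2$ and $d=4$ we obtain an exactly integrable long-range deformation of the $SO(6)$ vector chain that appears in \cite{MZ}.
\end{remark}

\section{A conserved charge with integer spectrum}

\subsection{}
From now on, $C$ denotes constants that depend only on $k$ and $\rho$. The row and column sums of the absolute values of $L-L_0$ are at most $C|t|$. So for small $t$ we have $\|L-L_0\|\le1/4$, uniformly in $n$. Put
\begin{equation}\label{N}
\langle g\rangle=\sum_{\nu=1}^k\frac{u_\nu}{2\pi\ii}\oint_{|u-u_\nu|=1/2}g(u)\,du,\qquad \cN=-\langle Q\rangle.
\end{equation}
On the periodic cylinder $\cN\in\cC$. At $t=0$ only cycles inside a rung contribute to $Q(u)$, and its poles at the $u_\nu$ are simple. Hence $\langle Q\rangle$ is then the sum of the residues of $uQ(u)$, which is $Q_2$. Thus
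\[
\cN(0)=H_0+\text{const}.
\]

\begin{prop}\label{int}
On the open cylinder, $e^{\pi\ii\cN}$ is a scalar for all small $t$.
\end{prop}

\begin{proof}
We first keep $x$ and $p$ variable and let $\ell\to\infty$ in Section 3. Letting $\mu\to+\infty$ in \eqref{cyc} and using $\sum E_a=0$, we get
\begin{equation}\label{Atrig}
-A=\sum_\sigma\chi_{\setminus\sigma}\prod_{a\in\sigma}\frac{2z_{\sigma(a)}}{z_{\sigma(a)}-z_a}\;\sigma=\sum_\sigma\chi_{\setminus\sigma}\prod_{a\in\sigma}L_{\sigma(a)a}\;\sigma.
\end{equation}
Next let $\lambda_1\to+\infty$. Then $y_1^\cl$ tends to $Y=p_1+\sum_{b\ne1}(1+\coth x_{1b})s_{1b}$. Since $V(\lambda_{1b})\to0$, the identity $D^\cl=\chi$ becomes $(u-Y)D^\cl_{\setminus1}=\chi$. Comparing \eqref{Atrig} with \eqref{Ea}, we find
\begin{equation}\label{Az}
-[A,z_1]=2E_1z_1=2\bigl(\chi\,(u-Y)^{-1}+\partial\chi/\partial p_1\bigr)z_1.
\end{equation}

Now restrict to the orbit $\cO$ of the open cylinder, as in Section \ref{freeze}. There $\chi(u)=\det(u-L)$ is constant, and $\cN$ corresponds to $\widetilde\cN=\langle A/\chi\rangle$. The open cylinder is not an equilibrium, but we claim that
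\begin{equation}\label{stat}
\langle\chi^{-1}d\chi\rangle=0\quad\text{on }\cO,
\end{equation}
where $d$ is the differential in $x$ and $p$. Indeed, by \eqref{blocks} the matrix $L$ preserves each eigenspace of $L_0$, and its spectrum there lies within $1/4$ of $u_\nu$. So $\langle G\rangle=L_0$, and Lemma \ref{frob} gives
\[
\langle\chi^{-1}d\chi\rangle=-\tr\bigl(L_0\,d(\operatorname{diag}p+L)\bigr)=\sum_{a<b\text{ in one rung}}dV(x_{ab}).
\]
This vanishes because the sites of a rung are equally spaced.

By \eqref{lax}, \eqref{Az} and \eqref{stat},
\[
[\widetilde\cN,Y]=0,\qquad[\widetilde\cN,z_1]=-2\langle(u-Y)^{-1}\rangle\,z_1.
\]
The eigenvalues of $Y$ are roots of $\chi$. So $\langle(u-Y)^{-1}\rangle=\sum_\nu u_\nu\Pi_\nu$, where the $\Pi_\nu$ are complementary spectral projectors of $Y$. They commute with $\widetilde\cN$, and the $u_\nu$ are integers. Hence
\[
e^{\pi\ii\widetilde\cN}z_1e^{-\pi\ii\widetilde\cN}=e^{-2\pi\ii\sum u_\nu\Pi_\nu}z_1=z_1.
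\]
Being $W$-invariant, $e^{\pi\ii\widetilde\cN}$ commutes with all $z_a$. These functions separate the points of $\cO$, so $e^{\pi\ii\widetilde\cN}$ is multiplication by an invariant function, that is, by a constant.
\end{proof}

Applied to a single rung, the proposition recovers the known fact that the spectrum of $H_0$ lies in $\{0,2,4,\dots\}$.

\subsection{}
To transfer Proposition \ref{int} to the periodic cylinder we need two locality properties. Consider a series $b=\sum b_mt^m$ that is defined on all periodic and open cylinders. Call it \emph{local} if for each $m$ there is an element $\beta_m$, supported on $m+1$ consecutive rungs and independent of $n$, such that $b_m$ is the sum of the translates of $\beta_m$ whenever $n\ge2m+2$. On open cylinders we allow additional terms supported on the first or the last $m+1$ rungs. Local series are closed under commutators, under $t\partial_t$, and under conjugation by $e^{\ii vH_0}$.

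\begin{lemma}\label{loc}
Let $|u-u_\nu|\ge1/2$ for all $\nu$. Then $H$, $Q(u)$ and $\cN$ are local. For every $\rho$ there is $t_1>0$, independent of $n$, such that on the periodic cylinder they are holomorphic in $|t|\le t_1$ and have $\|\cdot\|_\rho\le C$ there.
\end{lemma}

\begin{proof}
The claims for $H$ are clear, so it suffices to treat $Q(u)$. Let $\dist(a,b)$ be the distance between the rungs of $a$ and $b$. We have $|L_{ab}|\le C|t|^{\dist(a,b)}$. Also $\|G\|\le4$, so $|\det G_\sigma|\le4^{|\sigma|}$.

Put $l=\sum_{a\in\sigma}\dist(a,\sigma(a))$. The cycle $\sigma$ lies in an arc of at most $l+1$ rungs, so $|\sigma|\le k(l+1)$. Its coefficient in \eqref{Q} is therefore at most $C^{l+1}|t|^l$. A cycle is specified by a starting site, by $|\sigma|$, by the lengths of its steps (at most $2^{l+|\sigma|}$ choices), and by a direction and a leg for each step. So at most $C^{l+1}$ cycles with a given $l$ have a given rung in their arc. Summing over $l$ proves the bound.

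For locality, expand $G$ in powers of $L-L_0$. Each term of order $t^m$ in \eqref{Q} then comes from a connected diagram of steps with total horizontal length at most $m$. Such a diagram fits into $m+1$ rungs and cannot wind around the cylinder, and its value does not depend on $n$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{}
\emph{Construction of $\Omega$.} The first step is a form of quasi-adiabatic continuation \cite{HW}. Put $\cN'=\partial_t\cN$ and $\cN'_v=e^{\ii v\cN}\cN'e^{-\ii v\cN}$, and define
\[
B=\frac1\pi\int_0^\pi\cN'_v\,dv,\qquad K=\frac\ii\pi\int_0^\pi(v-\pi)\,\cN'_v\,dv.
\]
Integration by parts gives $[\cN,K]=\cN'-B$. Let $\Omega_1$ solve $\partial_t\Omega_1=-K\Omega_1$ with $\Omega_1(0)=1$. Then
\begin{equation}\label{flow}
\partial_t(\Omega_1^{-1}\cN\Omega_1)=\Omega_1^{-1}B\,\Omega_1.
\end{equation}

By Lemma \ref{loc} and Cauchy's estimate, $\|\cN'\|_{\rho+2}\le C$ and $\|\cN-\cN(0)\|_{\rho+2}\le C|t|$ for small $t$. Conjugation by $e^{\ii v\cN(0)}$ preserves all the norms $\|\cdot\|_\rho$. So Lemma \ref{dyson}, applied to $e^{-\ii v\cN(0)}e^{\ii v\cN}$, gives $\|K\|_{\rho+1}\le C$. Applying it again to $\Omega_1$, we find $t_1>0$, independent of $n$, such that
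\begin{equation}\label{Om1}
\|\Omega_1^{-1}b\,\Omega_1\|_\rho\le2\|b\|_{\rho+1}\qquad(|t|\le t_1).
\end{equation}
The same Dyson series show that $tB$ and $tK$ are local, and that conjugation by $\Omega_1$ preserves local series.

By Duhamel's formula, $\partial_te^{\pi\ii\cN}=\pi\ii B\,e^{\pi\ii\cN}$. So $B$ is a scalar on every open cylinder, by Proposition \ref{int}. Let $\beta_m$ be the elements attached to the local series $tB$. Looking at the middle of a long open cylinder, we see that the coefficients of $\beta_m$ sum to zero over the translates of any permutation $w\ne\id$. Hence on the periodic cylinder the coefficient of $t^m$ in $tB$ is a scalar for $1\le m\le n/4$.

Let $\cR$ be $\Omega_1^{-1}\cN\Omega_1-H_0$ with its component along $\id$ removed. By \eqref{flow}, it vanishes at $t=0$ to order greater than $n/4$. By \eqref{norms} and \eqref{Om1}, $\|\cR\|\le Cn$ for $|t|\le t_1$. The Schwarz lemma gives $\|\cR\|\le Cn\,|t/t_1|^{n/4}$. So there is $t_0<t_1$, independent of $n$, such that
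\begin{equation}\label{small}
\|\cR\|\le\frac{e^{-\rho n}}{10\,n}\qquad(|t|\le t_0).
\end{equation}

The second step is ordinary perturbation theory. Put
\[
P=\frac1{2\pi\ii}\oint_{|v|=1}\frac{dv}{v-H_0-\cR},\qquad
\Omega_2=\bigl(Pe+(1-P)(1-e)\bigr)\bigl(1-(P-e)^2\bigr)^{-1/2}.
\]
Then $\|P-e\|\le2\|\cR\|$ and $\|\Omega_2^{\pm1}-1\|\le C\|\cR\|$, and $\Omega_2^{-1}P\,\Omega_2=e$, see \cite[Ch.~I, \S4.6]{Ka}. We define $\Omega=\Omega_1\Omega_2$. Since $P$ is a spectral projector of $\Omega_1^{-1}\cN\Omega_1$ and $\cN\in\cC$, the algebra $\Omega^{-1}\cC\,\Omega$ commutes with $e$. By \eqref{norms}, \eqref{Om1} and \eqref{small},
\begin{equation}\label{Om}
\|\Omega^{-1}b\,\Omega\|_\rho\le C\|b\|_{\rho+1}\qquad(|t|\le t_0).
\end{equation}

\subsection{}\label{limit}
\emph{Proof of part $(3)$.} The projector $\Pi=\Omega e\Omega^{-1}$ commutes with $H$ and equals $e$ at $t=0$. So for fixed $n$ and $t$ close to $0$, it is the spectral projector of $H$ for the eigenvalues near $0$. Therefore $e\Omega^{-1}H\Omega e$ has the same leading term as
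\begin{equation}\label{pert}
eH\Pi e=\sum_{l\ge1}\frac1{2\pi\ii}\oint_{|v|=1}e\Bigl((H-H_0)\frac1{v-H_0}\Bigr)^le\,dv.
\end{equation}
With $\omega=e^{2\pi\ii/k}$ and $s_{aa}=1$, we have
\[
H-H_0=\sum_{j\in\Z_n}\ \sum_{r,m\ge1}4m\,t^{2mr}\sum_{\alpha,\beta}\omega^{m(\alpha-\beta)}\bigl(s_{(j,\alpha),(j+r,\beta)}-1\bigr).
\]
Regard the term $(j,r,m)$ as a flow of size $m$ through the $r$ bonds from $j$ to $j+r$. A product of such terms has total flows $m_j\ge0$ through the bonds $(j,j+1)$, and its order is $t^{2\sum m_j}$. Conjugation by the cyclic rotation of the rung $j$ multiplies it by $\omega^{m_{j-1}-m_j}$. This rotation commutes with $H_0$ and is absorbed by $e$. So only products in which all $m_j$ are congruent modulo $k$ contribute to \eqref{pert}.

If $\sum m_j\le k<n$, then some $m_j$ vanishes. Hence one of them equals $k$ and the others vanish. This shows that
\begin{equation}\label{lead}
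e\Omega^{-1}H\Omega e=t^{2k}\sum_jh_{j,j+1}+O(t^{2k+1}),
\end{equation}
where $t^{2k}h$ is the leading term of \eqref{pert} for the open cylinder with two rungs. Since $h\in e\,\CC S_{2k}\,e$, we have $h=\sum h_JP^J$ with $h_J$ independent of $d$. Moreover $h_k=0$, because $H$ annihilates symmetric tensors.

To find the other $h_J$ we use the Yangian generator of \cite{HHTBP}. For $X\in\mathfrak{gl}_d$ put $\widehat X=\sum_{a\ne b}\coth(x_{ab})X_as_{ab}$. On the open cylinder,
\begin{equation}\label{yang}
[H,\widehat X]=\sum_{a\ne b}V'(x_{ab})X_a.
\end{equation}
Indeed, the two-site terms give the right-hand side, and the coefficient of $X_as_{ab}s_{bc}$ is
\[
V(x_{bc})(\coth x_{ac}-\coth x_{ab})+V(x_{ab})(\coth x_{bc}-\coth x_{ac})=0.
\]
Take two rungs, and let $X^{(1)}$, $X^{(2)}$ be the actions of $X$ on them. Let $S$ be the sum of all transpositions between the rungs. On the image of $P^J$ it equals $J^2+J-k$. At $t=0$ we have $e\widehat Xe=[X^{(2)},S]\,e$. By \eqref{sums}, the right-hand side of \eqref{yang} has leading term $8k^3t^{2k}(X^{(1)}-X^{(2)})$. Conjugate \eqref{yang} by a holomorphic family $1+O(t)$ that carries the spectral projector of $H$ to $e$, and multiply by $e$ on both sides. The leading terms give
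\[
\bigl[h,[X^{(2)},S]\bigr]=8k^3\bigl(X^{(1)}-X^{(2)}\bigr).
\]
We have $P^JX^{(1)}P^{J-1}=-P^JX^{(2)}P^{J-1}$, and by the Clebsch--Gordan formulas for $d=2$ this is nonzero for some $X$. Hence $2J(h_J-h_{J-1})=16k^3$. Together with \eqref{lead}, this shows that $\cH$ is holomorphic at $t=0$ and equals $H_{\mathrm{TB}}$ there.

We turn to the transfer matrix. At $t=0$ we have $\phi(x_{ab},\mu)=2/(e^{2\mu}-1)+L^+_{ab}$. Here $L^+_{ab}=1+\coth x_{ab}$ inside a rung. Otherwise $L^+_{ab}$ equals $2$ if the rung of $a$ comes after that of $b$, and $0$ if it comes before. The residue in \eqref{T} replaces one factor of the cyclic product by $2$ and the others by entries of $L^+$. So at $t=0$ we have $T(u)=\tr_0\mathsf M$ up to an additive scalar, where
\[
\mathsf M=\chi+2\sum_{m\ge1}\ \sum_{a_1,\dots,a_m\text{ distinct}}\chi_{\setminus\{a_1,\dots,a_m\}}\prod_{i=1}^{m-1}L^+_{a_{i+1}a_i}\;s_{0a_m}\cdots s_{0a_1}.
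\]
Only paths that visit the rungs in increasing order contribute, and $\chi_I$ factorises over the rungs. Hence $\mathsf M=\mathsf M_n\cdots\mathsf M_1$, where $\mathsf M_j$ is the same sum for the rung $j$ alone.

On $\CC^d\otimes S^k\CC^d$ the product $s_{0a_m}\cdots s_{0a_1}$ acts as $s_{0a_1}$. Inside a rung, $L^+$ (with zero diagonal) is conjugate to $L_0$ by a diagonal matrix, and its column sums equal $k-1$. So by Lemma \ref{frob} and \eqref{paths}, the paths starting at a given site have total weight $\prod_\nu(u-u_\nu)/(u-k+1)$. Thus $\mathsf M_j=\prod_\nu(u-u_\nu)\,R_{0j}(u)$, as required.

\subsection{}
\emph{Proof of parts $(1)$ and $(2)$.} All our operators come from $\CC W$ and commute with $\Gamma$. This gives the symmetries. For $k=1$ we have $\cN=0$, so $\Omega=1$.

Let $t>0$, and let $\iota\in W$ be the reflection $(j,\alpha)\mapsto(j,-\alpha)$. It acts on the sites as complex conjugation. Put $b^\star=\iota\,b^\dagger\iota$, where $w^\dagger=w^{-1}$. Then $H^\star=H$. Since $L$ is skew-symmetric, replacing $\sigma$ by $\sigma^{-1}$ in the coefficients of \eqref{Q} has the same effect as replacing $u$ by $-u$. So $Q(u)^\star=Q(-\bar u)$. The set $\{u_\nu\}$ is symmetric about $0$, and it follows that $\cN^\star=\cN$. Consequently $K^\star=-K$, $\Omega_1^\star=\Omega_1^{-1}$, $P^\star=P$ and $\Omega_2^\star=\Omega_2^{-1}$. Thus $\Omega^{-1}H\Omega$ is fixed by $\star$. Since $\iota e=e\iota=e$, its restriction to $U_k$ is self-adjoint.

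The map $b\mapsto ebe|_{U_k}$ does not increase $\|\cdot\|_\rho$. So the bound on $\cQ_r$ follows from Lemma \ref{loc}, \eqref{Om} and Cauchy's estimate on $|u|=k$. The bound on $\cH$ holds for $|t|=t_0$ in the same way, and then for $|t|\le t_0$ by the maximum principle. The claim about Taylor coefficients holds because conjugation by $\Omega_1$ preserves local series, and $\Omega_2-1$ vanishes to order greater than $n/4$.

\subsection{}\label{onemagnon}
\emph{Proof of part $(4)$.} The one-magnon subspace of $U$ is the permutation representation $\CC^\Gamma$. Elements that commute with $\Gamma$ act on it by convolutions, so conjugation by $\Omega$ does not change them. By \eqref{Q} and \eqref{paths}, the entry $(b,a)$ of $Q(u)$ in this representation is $L_{ba}G_{ab}$ for $b\ne a$. So that of $Q_r$ is $L_{ba}(L^{r-1})_{ab}$.

Restrict to vectors that are constant on the rungs, and let $n\to\infty$. By \eqref{blocks}, for $j\ne j'$ the entry $(j',j)$ of $\sum c_r\cQ_r$ tends to
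\[
\frac1k\,M_{j'j}\,F(M)_{jj'},\qquad F(v)=\sum_{r,\nu}c_r(v+u_\nu)^{r-1},\qquad M_{jj'}=\frac{k}{\sinh k\kappa(j-j')},\quad M_{jj}=0.
\]
If all these limits vanish, then the convolution operator $F(M)$ on $\Z$ is a scalar. The symbol of $M$ is continuous and not constant, so $F$ is constant and all $c_r$ vanish. Finitely many entries already detect this linear independence, so it persists for large $n$.

For $d=2$ we use a theorem of Tarasov \cite{Tar}: if the transfer matrix of a periodic isotropic Heisenberg chain with arbitrary spins is diagonalisable, then its spectrum is simple modulo the $\mathfrak{sl}_2$ degeneracy. Put $\tau(v)=(u-k+1)^nT_{\mathrm{TB}}(u)$ with $v=u+1$. Conjugation by the second Pauli matrix in the auxiliary space gives $\tau(v)^\dagger=(-1)^n\tau(-\bar v)$. So these commuting operators are normal, and the theorem applies. By part (3), for generic $u$ the discriminant of $\cT(u)$ on highest weight vectors is nonzero at $t=0$. It is holomorphic on the closed disc, so it has finitely many zeros. \qed

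\section{Bethe vectors}

\subsection{}
We now take $d=2$ and show that Inozemtsev's ansatz \cite{I2} extends to the cylinder. Put
\begin{gather*}
\varphi_\ell(q)=\frac\ii2\,\zeta_\ell\Bigl(\frac{\ii q}2\Bigr)=\frac12\cot\frac q2+2\sum_{m\ge1}\frac{\sin mq}{e^{2m\ell}-1},\\
\xi(q)=k\,\varphi_{k\kappa}(q),\qquad
\varepsilon(q)=2k^2\sum_{r\ge1}\frac{\cos rq-1}{\sinh^2k\kappa r},
\end{gather*}
continued meromorphically in $q$. By \eqref{sums} and Section \ref{onemagnon}, the one-magnon eigenvalues of $8k^3t^{2k}\cH$ are $\varepsilon(q)$ with $e^{\ii nq}=1$. This is Inozemtsev's dispersion with parameter $k\kappa$.

An $M$-magnon vector in $U$ is a symmetric function of $M$ distinct sites. We denote their positions by $x_1,\dots,x_M$ and their rungs by $j_1,\dots,j_M$.

\begin{prop}\label{bethe}
Let $\Psi$ be a meromorphic function on $\CC^M$ whose only singularities are simple poles along $x_{ab}\in\Lambda$, and suppose that
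\begin{equation}\label{CMeq}
-\frac12\sum_a\partial_a^2\Psi+2\sum_{a<b}V(x_{ab})\Psi=\mathcal E\Psi.
\end{equation}
Suppose also that $g=e^{2\ii\sum\xi(q_a)x_a}\Psi$ has period $\pi\ii$ in each $x_a$ and is multiplied by $e^{-\ii nq_a}$ under $x_a\mapsto x_a+n\kappa$. Then the symmetrisation $\psi$ of $g\,e^{\ii\sum q_aj_a}$ satisfies
\[
H\psi=\Bigl(\mathcal E+\sum_a\bigl(\varepsilon(q_a)-2\xi(q_a)^2\bigr)\Bigr)\psi.
\]
\end{prop}

\begin{proof}
Put $v_1=\sum_{y\in\Gamma\setminus0}V(y)$. Then
\[
H\psi=\sum_a\sum_{y\in\Gamma\setminus\{x_1,\dots,x_M\}}V(y-x_a)\,\psi|_{x_a=y}+\Bigl(2\sum_{a<b}V(x_{ab})-Mv_1\Bigr)\psi.
\]
This formula commutes with permutations of the arguments, so we may apply it before symmetrising.

The function $\Phi_q(y)=k\,\phi_{k\kappa}(ky,\ii q/2)$ has a simple pole with residue $e^{\ii qj}$ at each site $(j,\alpha)$. Near $0$ it equals $y^{-1}-2\ii\xi(q)+\gamma(q)y+O(y^2)$ for some $\gamma(q)$. The function $\Phi_{q_a}(y)V(y-x_a)\,g|_{x_a=y}$ is elliptic in $y$. So the sum over $y$ above is minus the sum of its residues at $x_1,\dots,x_M$, multiplied by the remaining exponentials. The residue at $y=x_a$ acts on $\Psi$ as
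\[
\tfrac12\partial_a^2+2\xi(q_a)^2+\gamma(q_a)+v_0.
\]

By \eqref{CMeq}, near $x_a=x_b$ we have $\Psi=c(\frac{x_a+x_b}2)/x_{ab}+O(x_{ab})$, where $c$ also depends on the other variables. Up to a factor depending only on those variables, the residue at $y=x_b$ contributes
\[
e^{2\ii(\xi(q_a)+\xi(q_b))x_b+\ii(q_a+q_b)j_b}\Bigl(V'(x_{ba})\,c(x_b)+\tfrac12V(x_{ba})\,c'(x_b)\Bigr).
\]
The residue at $y=x_a$ in the sum for $x_b$ contributes minus the same expression with the two sites exchanged. So these terms cancel after symmetrisation.

Thus the claim holds with $-\gamma(q)-v_0-v_1$ in place of $\varepsilon(q)$. This function does not depend on $n$, since $v_0+v_1$ is the constant term of $k^2V_{k\kappa}(kx)$ at $x=0$. Taking $M=1$ and $g=1$, we see that it equals $\varepsilon(q)$ for all $q\in2\pi(\mathbb Q\setminus\Z)$, and hence for all $q$.
\end{proof}

Suppose that $\psi$ depends holomorphically on $t$ in a disc around $0$, and that its eigenvalue tends to $0$ with $t$. Then $\Pi\psi=\psi$, by Section \ref{limit} and analytic continuation. So $\Omega^{-1}\psi$, if nonzero, is an eigenvector of the spin-$s$ chain.

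\subsection{}
For $M=2$, Hermite's solution of the Lam\'e equation gives $g=\phi(x_{12},\mu)$ with $\mu=-\ii nq_1/2$. The hypotheses of Proposition \ref{bethe} reduce to
\begin{equation}\label{BE}
e^{\ii n(q_1+q_2)}=1,\qquad 2\varphi_{n\kappa}(nq_1)=2s\bigl(\varphi_{2s\kappa}(q_1)-\varphi_{2s\kappa}(q_2)\bigr).
\end{equation}
The eigenvalue is $\varepsilon(q_1)+\varepsilon(q_2)+\zeta(\mu)^2-V(\mu)+3v_0$, which vanishes at $t=0$. So the branches issuing from simple solutions at $t=0$ belong to the spin-$s$ chain.

For $s=1/2$, the equations \eqref{BE} are those of Inozemtsev. For general $s$, up to corrections of order $t^{2n}$, they read
\[
e^{\ii nq_1}=e^{-\ii nq_2}=\frac{\xi(q_1)-\xi(q_2)+\ii}{\xi(q_1)-\xi(q_2)-\ii},\qquad
\xi(q)=s\cot\frac q2+4s\,t^{4s}\sin q+\dotsb.
\]
At $t=0$ these are the Takhtajan--Babujian equations. For $t\ne0$ the scattering phase changes as a function of the momenta. This cannot be achieved by adding higher Takhtajan--Babujian charges to $H_{\mathrm{TB}}$, since that leaves the eigenvectors unchanged. We do not claim that the vectors of Proposition \ref{bethe} give all eigenvectors.

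\begin{thebibliography}{99}

\bibitem{ADHH} D.~Abanin, W.~De Roeck, W.~W.~Ho, F.~Huveneers, \emph{A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems}, Comm. Math. Phys. 354 (2017), 809--827.

\bibitem{Bab} H.~M.~Babujian, \emph{Exact solution of the one-dimensional isotropic Heisenberg chain with arbitrary spins $S$}, Phys. Lett. A 90 (1982), 479--482.

\bibitem{BBL} T.~Bargheer, N.~Beisert, F.~Loebbert, \emph{Long-range deformations for integrable spin chains}, J. Phys. A 42 (2009), 285205.

\bibitem{BGHP} D.~Bernard, M.~Gaudin, F.~D.~M.~Haldane, V.~Pasquier, \emph{Yang--Baxter equation in long-range interacting systems}, J. Phys. A 26 (1993), 5219--5236.

\bibitem{BKL} B.~K.~Berntson, R.~Klabbers, E.~Langmann, \emph{The non-chiral intermediate Heisenberg ferromagnet equation}, arXiv:2110.06239.

\bibitem{BDL} S.~Bravyi, D.~DiVincenzo, D.~Loss, \emph{Schrieffer--Wolff transformation for quantum many-body systems}, Ann. Phys. 326 (2011), 2793--2826.

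\bibitem{BFV} V.~Buchstaber, G.~Felder, A.~Veselov, \emph{Elliptic Dunkl operators, root systems, and functional equations}, Duke Math. J. 76 (1994), 885--911.

\bibitem{C24} O.~Chalykh, \emph{Integrability of the Inozemtsev spin chain}, arXiv:2407.03276.

\bibitem{CM} O.~Chalykh, M.~Matushko, \emph{$R$-matrix Dunkl operators and spin Calogero--Moser system}, arXiv preprint, September 2025.

\bibitem{DP} E.~D'Hoker, D.~H.~Phong, \emph{Order parameters, free fermions, and conservation laws for Calogero--Moser systems}, Asian J. Math. 2 (1998), 655--665.

\bibitem{Do} N.~Dorey, \emph{An elliptic superpotential for softly broken $\mathcal N=4$ supersymmetric Yang--Mills theory}, JHEP 07 (1999), 021.

\bibitem{EFMV} P.~Etingof, G.~Felder, X.~Ma, A.~Veselov, \emph{On elliptic Calogero--Moser systems for complex crystallographic reflection groups}, J. Algebra 329 (2011), 107--129.

\bibitem{Gr} M.~Greiter, \emph{Mapping of Parent Hamiltonians}, Springer, 2011; arXiv:1109.6104.

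\bibitem{Ha} F.~D.~M.~Haldane, Phys. Rev. Lett. 60 (1988), 635--638.

\bibitem{HHTBP} F.~D.~M.~Haldane, Z.~N.~C.~Ha, J.~C.~Talstra, D.~Bernard, V.~Pasquier, Phys. Rev. Lett. 69 (1992), 2021--2025.

\bibitem{HW} M.~B.~Hastings, X.-G.~Wen, Phys. Rev. B 72 (2005), 045141.

\bibitem{I1} V.~I.~Inozemtsev, \emph{On the connection between the one-dimensional $S=1/2$ Heisenberg chain and Haldane--Shastry model}, J. Stat. Phys. 59 (1990), 1143--1155.

\bibitem{I2} V.~I.~Inozemtsev, \emph{On the spectrum of $S=1/2$ XXX Heisenberg chain with elliptic exchange}, arXiv:cond-mat/9504096.

\bibitem{Ka} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{KM} A.~N.~Kirillov, T.~Maeno, \emph{Braided differential structure on Weyl groups, quadratic algebras and elliptic functions}, arXiv:0709.4599.

\bibitem{KL} R.~Klabbers, J.~Lamers, \emph{Modular families of elliptic long-range spin chains from freezing}, arXiv:2507.13104.

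\bibitem{KRS} P.~Kulish, N.~Reshetikhin, E.~Sklyanin, \emph{Yang--Baxter equation and representation theory: I}, Lett. Math. Phys. 5 (1981), 393--403.

\bibitem{MZ} J.~Minahan, K.~Zarembo, \emph{The Bethe-ansatz for $\mathcal N=4$ super Yang--Mills}, JHEP 03 (2003), 013.

\bibitem{NCS} A.~E.~B.~Nielsen, J.~I.~Cirac, G.~Sierra, \emph{Quantum spin Hamiltonians for the $SU(2)_k$ WZW model}, arXiv:1109.5470.

\bibitem{P} A.~P.~Polychronakos, \emph{Lattice integrable systems of Haldane--Shastry type}, Phys. Rev. Lett. 70 (1993), 2329--2331.

\bibitem{Po} A.~Postnikov, \emph{On a quantum version of Pieri's formula}, in: Advances in Geometry, Progr. Math. 172, Birkh\"auser, 1999, 371--383.

\bibitem{RSS} A.~Rej, D.~Serban, M.~Staudacher, \emph{Planar $\mathcal N=4$ gauge theory and the Hubbard model}, JHEP 03 (2006), 018.

\bibitem{SdL} K.~Schouten, M.~de Leeuw, \emph{The quantum group structure of long-range integrable deformations}, arXiv:2604.27189.

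\bibitem{Sh} B.~S.~Shastry, Phys. Rev. Lett. 60 (1988), 639--642.

\bibitem{Tak} L.~A.~Takhtajan, \emph{The picture of low-lying excitations in the isotropic Heisenberg chain of arbitrary spins}, Phys. Lett. A 87 (1982), 479--482.

\bibitem{Tar} V.~Tarasov, \emph{Completeness of the Bethe ansatz for the periodic isotropic Heisenberg model}, Rev. Math. Phys. 30 (2018), 1840018.

\end{thebibliography}

\end{document}
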